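\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\proofname}{{\bf Proof}}

\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\gota}{\mathfrak{a}}
\newcommand{\gotb}{\mathfrak{b}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\hspace{7pt}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\divv}{div}

\begin{document}

\begin{center}
{\Large\bf Poisson bounds for Dirichlet-to-Neumann operators\\[2mm]
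with complex coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

\begin{center}
{\bf Abstract}
\end{center}

\begin{quote}
Let $\cn$ be the Dirichlet-to-Neumann operator of a divergence form elliptic operator or system
with complex coefficients on a bounded Lipschitz domain. We obtain three results.\\
1) The heat kernel of $\cn$ has Poisson bounds, on every proper subsector of its sector of holomorphy,
if the principal coefficients and the normal have Dini mean oscillation at the boundary.
The case of H\"older continuous data solves a problem of ter Elst and Ouhabaz.\\
2) The Dini condition is sharp, both for the coefficients and for the domain.
For vanishing mean oscillation the bounds hold with an explicit extra factor.\\
3) With no regularity assumption, Poisson bounds are equivalent to the on-diagonal bound
together with the bound $c\,|z-w|^{-d}$ for the kernel of $\cn$.
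\end{quote}

\section{Introduction and the main results}

Let $d\ge2$ and $m\ge1$. Let $\Omega\subset\Ri^d$ be open and bounded, with Lipschitz boundary
$\Gamma$ and outer unit normal $n$. Unknown functions take values in $\Ci^m$.
Given $c_{kl},b_k,c_k,c_0\in L_\infty(\Omega,\Ci^{m\times m})$, put
\[
\gota(u,v)=\int_\Omega\Big(\sum_{k,l=1}^d c_{kl}\,\partial_lu\cdot\overline{\partial_kv}
+\sum_{k=1}^d\big(b_k\,u\cdot\overline{\partial_kv}+c_k\,\partial_ku\cdot\overline v\big)
+c_0\,u\cdot\overline v\Big)
\]
for $u,v\in W^{1,2}(\Omega)$. We write $C=(c_{kl})$, and $A_D$ for the operator associated with the
restriction of $\gota$ to $W^{1,2}_0(\Omega)$. Two assumptions are in force throughout.
The first is that $0\notin\sigma(A_D)$. The second is that there are $\mu,M>0$ with
\begin{equation}\label{eGarding}
\RRe\gota(u,u)\ge\mu\,\|u\|_{W^{1,2}(\Omega)}^2-M\,\|u\|_{L_2(\Omega)}^2
\end{equation}
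for all $u\in W^{1,2}(\Omega)$. This follows from the pointwise condition
$\RRe\sum c_{kl}\,\xi_l\cdot\overline{\xi_k}\ge\mu'|\xi|^2$ with $\mu'>0$.
By Korn's inequality it also holds for the Lam\'e system with its traction form.

For $\varphi\in H^{1/2}(\Gamma)$ the {\bf harmonic lifting} $\gamma\varphi\in W^{1,2}(\Omega)$ is
determined by $\Tr\gamma\varphi=\varphi$ and $\gota(\gamma\varphi,v)=0$ for all $v\in W^{1,2}_0(\Omega)$.
The formula
\[
\gotb(\varphi,\Tr v)=\gota(\gamma\varphi,v),\qquad v\in W^{1,2}(\Omega),
\]
defines a closed sectorial form in $L_2(\Gamma)$ with domain $H^{1/2}(\Gamma)$.
Its operator $\cn$ is the {\bf Dirichlet-to-Neumann operator}. Put $S_t=e^{-t\cn}$ and
$\Sigma(\theta)=\{\zeta\in\Ci\setminus\{0\}:|\arg\zeta|<\theta\}$.
Let $\theta_0\in(0,\frac\pi2]$ be the supremum of all $\theta\le\frac\pi2$ such that $S$ has a holomorphic
extension to $\Sigma(\theta)$ which is bounded near $0$, as a function with values in $\mathcal L(L_2(\Gamma))$.
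We say that $S$ has {\bf Poisson bounds} on a set $Z\subset\Sigma(\theta_0)$ if there are $c,\omega>0$
such that for each $\zeta\in Z$ the operator $S_\zeta$ has a kernel $K_\zeta$ with
\begin{equation}\label{ePoisson}
|K_\zeta(z,w)|\le c\,|\zeta|^{-(d-1)}\,e^{\omega|\zeta|}\,\Big(1+\frac{|z-w|}{|\zeta|}\Big)^{-d}
\end{equation}
for almost all $(z,w)\in\Gamma\times\Gamma$.

Ter Elst and Ouhabaz \cite[Theorem~1.3]{EO4} proved Poisson bounds on $(0,\infty)$ when $m=1$,
the domain is of class $C^{1+\kappa}$, and the $c_{kl}$, $b_k$, $c_k$ are H\"older continuous and
\emph{real}. They conjectured that the bounds persist for complex coefficients.
We prove this conjecture, and we determine how much regularity is needed.

Write $\Omega(z,r)=\Omega\cap B(z,r)$ and $\Gamma(z,r)=\Gamma\cap B(z,r)$. Let $\langle f\rangle_E$
be the mean of $f$ over $E$ and $\osc_Ef=\langle|f-\langle f\rangle_E|\rangle_E$.
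A bounded measurable function $\varrho\colon(0,\infty)\to[0,\infty)$ is called a {\bf boundary modulus} if
\[
\osc_{\Omega(z,r)}C+\osc_{\Gamma(z,r)}n\le\varrho(r)
\]
for all $z\in\Gamma$ and $r>0$. Only balls centred on $\Gamma$ occur here, and the lower-order
coefficients do not occur at all. In the situation of \cite{EO4} one can take $\varrho(r)=c\,(r\wedge1)^\kappa$.

\begin{thm}\label{tDini}
Suppose there is a boundary modulus with $\int_0^1\varrho(s)\,\frac{ds}s<\infty$.
Then $S_\zeta$ has a continuous kernel for all $\zeta\in\Sigma(\theta_0)$, and $S$ has Poisson bounds
on $\Sigma(\theta)$ for all $\theta\in(0,\theta_0)$.
\end{thm}

This is a consequence of the next theorem, which applies for instance to every $C^1$-domain and
every uniformly continuous $C$.

\begin{thm}\label{tVMO}
Suppose there is a boundary modulus with $\lim_{r\downarrow0}\varrho(r)=0$.
Then $S_\zeta$ has a continuous kernel $K_\zeta$ for all $\zeta\in\Sigma(\theta_0)$, and one has the following.
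\begin{enumerate}
\item[\rm(a)] There is an $a>0$, and for all $\theta\in(0,\theta_0)$ there are $c,\omega>0$, such that
\[
|K_\zeta(z,w)|\le c\,|\zeta|^{-(d-1)}\,e^{\omega|\zeta|}\,\Big(1+\frac{|z-w|}{|\zeta|}\Big)^{-d}
\exp\Big(a\int_{|\zeta|}^{|\zeta|+|z-w|}\varrho(s)\,\frac{ds}s\Big)
\]
for all $\zeta\in\Sigma(\theta)$ and $z,w\in\Gamma$. In particular, \eqref{ePoisson} holds with any
exponent $-d+\varepsilon$ in place of $-d$, where $\varepsilon>0$.
\item[\rm(b)] For all $p\in[1,\infty)$ the semigroup $S$ extends consistently to a $C_0$-semigroup on
$L_p(\Gamma)$ which is holomorphic on $\Sigma(\theta_0)$.
\end{enumerate}
\end{thm}

The Dini condition cannot be replaced by any weaker modulus of continuity, and a factor of
the above exponential form does occur.

\begin{thm}\label{tSharp}
Let $\varrho\colon[0,\infty)\to[0,\frac12]$ be continuous, concave and non-decreasing, with $\varrho(0)=0$
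and $\int_0^1\varrho(s)\,\frac{ds}s=\infty$. Let $m=1$ and $b_k=c_k=c_0=0$.
Then Poisson bounds on $(0,1]$ fail in each of the following two examples.
\begin{enumerate}
\item[\rm(a)] There are a $C^\infty$-domain $\Omega$ with $0\in\Gamma$, a real symmetric elliptic $C$ and a $c>0$
such that $|C(x)-C(y)|\le c\,\varrho(|x-y|)$ for all $x,y\in\Omega$ and, for all small $t>0$,
\[
\sup_{|w|\ge1/2}K_t(0,w)\ge\frac tc\,\exp\Big(\int_t^1\varrho(s)\,\frac{ds}s\Big).
\]
\item[\rm(b)] There are a $C^1$-domain $\Omega$ and a $c>0$ such that $|n(z)-n(w)|\le c\,\varrho(|z-w|)$
for all $z,w\in\Gamma$, and Poisson bounds on $(0,1]$ fail for $C=I$.
\end{enumerate}
\end{thm}

The last theorem says exactly when Poisson bounds hold. It is valid for all Lipschitz domains and all
bounded measurable coefficients which satisfy the two standing assumptions.

\begin{thm}\label{tChar}
The following are equivalent.
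\begin{enumerate}
\item[\rm(i)] $S$ has Poisson bounds on $(0,1]$.
\item[\rm(ii)] $S$ has Poisson bounds on $\Sigma(\theta)$ for all $\theta\in(0,\theta_0)$.
\item[\rm(iii)] There is a $c>0$ such that
\begin{equation}\label{eK}
|\gotb(\varphi,\psi)|\le c\int_\Gamma\int_\Gamma\frac{|\varphi(w)|\,|\psi(z)|}{|z-w|^d}\,dw\,dz
\end{equation}
for all $\varphi,\psi\in H^{1/2}(\Gamma)$ with disjoint supports, and
\begin{equation}\label{eOn}
\|S_t\|_{L_1(\Gamma)\to L_\infty(\Gamma)}\le c\,t^{-(d-1)}\qquad\text{for all }t\in(0,1].
\end{equation}
\end{enumerate}
If $d=2$, or if $m=1$ and the $c_{kl}$ are real, then \eqref{eOn} always holds.
\end{thm}

Poisson bounds for $\cn$ were first obtained on smooth domains, by ter Elst and Ouhabaz \cite{EO1}
and by Gimperlein and Grubb \cite{GG}. The latter paper treats classical pseudo-differential systems,
and so it allows complex coefficients if everything is $C^\infty$. Real symmetric H\"older continuous
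coefficients on $C^{1+\kappa}$-domains were handled in \cite{EO2}, and complex times in \cite{EO3}.
The closest predecessor of the present paper is \cite{EO4}, where symmetry is dropped and first-order
terms are added. For real symmetric systems with H\"older continuous coefficients on Lipschitz domains,
Bechtel and Ouhabaz \cite{BO} proved $L_p\to L_q$ off-diagonal bounds with decay of order one.
In the symmetric Markovian case more is known. Barlow, Grigor'yan and Kumagai \cite{BGK} showed that an on-diagonal
bound and a bound on the jump kernel imply off-diagonal bounds for jump processes, and Theorem~\ref{tChar} is
a counterpart of their result without symmetry or positivity. Kajino and Murugan \cite{KM} and Cao and Chen
\cite{CC} obtained two-sided estimates for traces of symmetric reflected diffusions on very rough domains,
with harmonic measure instead of surface measure as the reference measure.

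The proof in \cite{EO4} combines $L_p$-estimates for commutators $[\cn,M_g]$ with an $L_\infty$-bound
for $S$ which comes from positivity. We use neither, and we prove no new commutator estimates.
Instead we cut $\Gamma$ into pieces of size $t=1/|\lambda|$ and view $\lambda+\cn$ as a matrix whose entries are
operators on $H^{1/2}(\Gamma)$. Boundary regularity for the Dirichlet problem shows that the entries decay with
order $d$, which exceeds the dimension of $\Gamma$. By a theorem of Jaffard \cite{Jaf} such decay passes to the
inverse matrix. This gives sharp off-diagonal bounds for $S$ on $L_2(\Gamma)$. Interpolating them with \eqref{eOn}
would lose decay. We avoid the loss by writing $S_t=S_{\delta t}\,S_{(1-\delta)t}$ and absorbing a small term.

Several ingredients are adapted from earlier work. Our proof of the uniform version of Jaffard's theorem follows the
method of Sun \cite{Sun} and of Gr\"ochenig and Klotz \cite{GK}. Gradient estimates under Dini mean oscillation are
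due to Dong and Kim \cite{DK} and, at the boundary, to Dong, Escauriaza and Kim \cite{DEK}. We prove the variant that we need by
Campanato's method. The Morrey iteration behind \eqref{eOn} goes back to Auscher \cite{Aus}, and ter Elst and Wong \cite{EW}
applied it to $\cn$ for real principal coefficients. The examples rest on known mechanisms for
unbounded gradients, see \cite{JMV} and \cite{Wid}.

Section~\ref{S2} fixes notation, and Section~\ref{S3} contains the boundary regularity for the Dirichlet and
Neumann problems. The on-diagonal bound is proved in Section~\ref{S4}. Sections~\ref{S5} and~\ref{S6} give off-diagonal
bounds for the form $\gotb$ and for the semigroup. Theorems~\ref{tDini}, \ref{tVMO} and~\ref{tChar} are proved in
Section~\ref{S7}, and Theorem~\ref{tSharp} in Section~\ref{S8}.

\section{Notation}\label{S2}

After a dilation we may assume in Sections~\ref{S2}--\ref{S7} that $\diam\Omega\le1$.
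The constants in $\lesssim$ and $\simeq$ may depend on $\Omega$, the coefficients, $\varrho$, the angles
and the constants in the hypotheses. They never depend on points, radii, times or the functions being estimated.
We have $|\Omega(z,r)|\simeq r^d$ and $|\Gamma(z,r)|\simeq r^{d-1}$ for $z\in\Gamma$ and $r\in(0,1]$.
The norm of an operator from $L_p(\Gamma)$ into $L_q(\Gamma)$ is written $\|\cdot\|_{p\to q}$.

All our hypotheses are inherited by the adjoint form $\gota^*$, whose Dirichlet-to-Neumann form is $\gotb^*$.
By the Fredholm alternative, $\gota$ and $\gota^*$ induce isomorphisms from $W^{1,2}_0(\Omega)$ onto its antidual.
The range of $\gamma$ is compactly embedded in $L_2(\Omega)$ and $\Tr$ is injective on it.
So Ehrling's lemma and \eqref{eGarding} give an $M_1>0$ with
\begin{equation}\label{eCoer}
\tfrac\mu2\,\|\gamma\varphi\|_{W^{1,2}(\Omega)}^2\le\RRe\gotb(\varphi,\varphi)+M_1\|\varphi\|_{L_2(\Gamma)}^2 .
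\end{equation}

For $t\in(0,1]$ let $V_t$ be the space $H^{1/2}(\Gamma)$ with the Hilbert norm
\[
\|\varphi\|_{V_t}^2=\inf\big\{\|\nabla v\|_2^2+t^{-2}\|v\|_2^2:v\in W^{1,2}(\Omega),\ \Tr v=\varphi\big\}.
\]
Then
\begin{equation}\label{eVt}
\|\varphi\|_{V_t}^2\simeq\|\varphi\|_{V_1}^2+t^{-1}\|\varphi\|_2^2 .
\end{equation}
Indeed, one inequality follows from $\|\Tr v\|_2^2\lesssim t\|\nabla v\|_2^2+t^{-1}\|v\|_2^2$. For the other,
multiply $v$ by $(1-d(\cdot,\Gamma)/t)^+$ and use
$\int_{\{d(\cdot,\Gamma)<t\}}|v|^2\lesssim t^2\|\nabla v\|_2^2+t\|\Tr v\|_2^2$.

A {\bf gauge} is a function $h(r)=r^d\exp(\int_r^1e(s)\,\frac{ds}s)$ on $(0,\infty)$, where $e$ is measurable with
values in $[0,\frac12]$. Thus
\begin{equation}\label{eGauge}
(r/R)^d\le h(r)/h(R)\le(r/R)^{d-1/2}\qquad\text{if }r\le R.
\end{equation}
Given a gauge, put
\[
\Phi_t(x,y)=\frac{h(t)}{h(t+|x-y|)}=\Big(1+\frac{|x-y|}t\Big)^{-d}\exp\Big(\int_t^{t+|x-y|}e(s)\,\frac{ds}s\Big).
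\]
By \eqref{eGauge} this changes only by a bounded factor if $t$ is multiplied by a fixed number, or if $x$ and $y$ are
moved by a fixed multiple of $t$. For each $t\in(0,1]$ fix a maximal $t$-separated set $X_t\subset\Gamma$
and a partition of $\Gamma$ into Borel sets $Q_{t,x}\subset B(x,t)$, where $x\in X_t$.

\begin{lemma}\label{lPhi}
Let $0<s\le t\le1$, $N\ge1$ and $x,z\in\Gamma$.
\begin{enumerate}
\item[\rm(a)] $\min(\Phi_t(x,y),\Phi_t(y,z))\le2^d\,\Phi_t(x,z)$ for all $y\in\Gamma$.
\item[\rm(b)] $\#(X_t\cap B(x,Nt))\lesssim N^{d-1}$ and $\sum_{y\in X_t\setminus B(x,Nt)}\Phi_t(x,y)\lesssim N^{-1/2}$.
\item[\rm(c)] $\sum_{y\in X_t}\Phi_t(x,y)\lesssim1$ and $\sum_{y\in X_t}\Phi_t(x,y)\,\Phi_t(y,z)\lesssim\Phi_t(x,z)$.
\item[\rm(d)] If $|x-z|\ge t/2$, then $\Phi_s(x,z)\lesssim(s/t)^{d-1/2}\,\Phi_t(x,z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
One of $|x-y|$ and $|y-z|$ is at least $|x-z|/2$, which gives (a). The sets $\Gamma(y,t/2)$ with $y\in X_t$ are
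disjoint. This gives the first part of (b), and the second follows by summing over dyadic annuli.
Statement (c) follows from (a) and (b). In (d) we have $h(t+|x-z|)\le3^d\,h(s+|x-z|)$, and we apply \eqref{eGauge} to $h(s)/h(t)$.
\end{proof}

Finally we introduce charts. Let $B_r^+=\{\xi\in B(0,r):\xi_d>0\}$ and
$\|f\|_{q,r}=\langle|f|^q\rangle_{B_r^+}^{1/q}$. There are $r_0\in(0,\frac12]$ and $\Lambda\ge1$ with the following property.
For each $z\in\Gamma$ there are an orthogonal matrix $O_z$ and a Lipschitz function $\phi_z$ with $\phi_z(0)=0$ such that the map
\[
\Psi_z(\xi)=z+O_z(\xi',\xi_d+\phi_z(\xi'))
\]
and its inverse are $\Lambda$-Lipschitz, and $\Omega\cap\Psi_z(B(0,2r_0))=\Psi_z(B^+_{2r_0})$.
When we work {\bf in the chart at $z$}, we compose all functions with $\Psi_z$ and keep their names.
The form $\gota$ then has uniformly bounded coefficients. We denote its principal coefficients by $\widetilde C$ and its
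principal part by $\gota_0$.

For $r\le r_0$ let $W_r$ be the space of all $v\in W^{1,2}(\Omega)$ which vanish outside $\Psi_z(B_r^+)$. No condition is imposed
on the flat part of $\partial B_r^+$. For $v\in W_r$ one has
\begin{equation}\label{ePoinc}
\|v\|_2\lesssim r\,\|\nabla v\|_2\quad\text{and}\quad\|\Tr v\|_2\lesssim r^{1/2}\,\|\nabla v\|_2 .
\end{equation}
By \eqref{eGarding} we can therefore decrease $r_0$ so that $\|\nabla v\|_2^2\lesssim\RRe\gota_0(v,v)$ and
$\|\nabla v\|_2^2\lesssim\RRe\gota(v,v)$ for all $v\in W_{r_0}$. If $\eta$ is a real Lipschitz function supported in $B(0,r_0)$, then
the product rule gives
$|\gota(\eta u,\eta u)-\gota(u,\eta^2u)|\lesssim\|u\nabla\eta\|_2\,(\|\nabla(\eta u)\|_2+\|u\nabla\eta\|_2)$.
This yields the Caccioppoli inequality
\begin{equation}\label{eCacc}
\|\nabla(\eta u)\|_2^2\lesssim|\gota(u,\eta^2u)|+\|u\nabla\eta\|_2^2 .
\end{equation}
It also holds with $\gota_0$ in place of $\gota$.

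\section{Elliptic regularity}\label{S3}

We first put an $L_1$-norm on the right-hand side of \eqref{eCacc}.

\begin{lemma}\label{lCacc}
Work in a chart and let $r\le r_0$ and $F\ge0$. Suppose that $U\in W^{1,2}(B_r^+)$ vanishes on the flat part of the boundary and that
$|\gota(U,v)|\le F\,r^{d/2}\,\|\nabla v\|_2$ for all $v\in W^{1,2}_0(B_r^+)$. Then
\[
\|\nabla U\|_{2,3r/4}+r^{-1}\|U\|_{2,3r/4}\lesssim r^{-1}\|U\|_{1,r}+F .
\]
\end{lemma}
\begin{proof}
Rescale to $r=1$. Let $\eta\in C_c^\infty(B(0,1))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,\frac34)$.
Applying \eqref{eCacc} with $\eta^{d+1}$ gives $\|\nabla(\eta^{d+1}U)\|_2\lesssim F+\|\eta^dU\|_2$.
By the inequalities of H\"older and Sobolev,
\[
\|\eta^dU\|_2\le\|\eta^{d+1}U\|_{2d/(d-1)}^{d/(d+1)}\,\|U\|_1^{1/(d+1)}
\lesssim\|\nabla(\eta^{d+1}U)\|_2^{d/(d+1)}\,\|U\|_1^{1/(d+1)} .
\]
Young's inequality finishes the proof.
\end{proof}

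Let $\varrho$ be a boundary modulus. In the chart at $z$ put
\[
A_r=\langle\widetilde C\rangle_{B_r^+}\quad\text{and}\quad
\varepsilon(r)=r+\int_{\Lambda r}^{2\Lambda r}\varrho(s)\,\frac{ds}s .
\]
The coefficient $\widetilde C$ is a polynomial in $C\circ\Psi_z$ and $\nabla\phi_z$, and $\nabla\phi_z$ is a Lipschitz function of the normal.
Also $\osc_Ef\le2\,\frac{|E'|}{|E|}\,\osc_{E'}f$ if $E\subset E'$. So $\|\widetilde C-A_r\|_{1,r}\lesssim\varrho(s)$ for all
$s\in[\Lambda r,2\Lambda r]$. Since $\widetilde C$ is bounded, it follows that
\begin{equation}\label{eOsc}
\|\widetilde C-A_r\|_{1,r}\lesssim\varepsilon(r)\quad\text{and}\quad\|\widetilde C-A_r\|_{2,r}\lesssim\varepsilon(r)^{1/2}.
\end{equation}
Call a constant coefficient $A$ {\bf $\mu_0$-coercive} if $|A|\le1/\mu_0$ and
$\RRe\int_{\Ri^d_+}A\nabla v\cdot\overline{\nabla v}\ge\mu_0\int_{\Ri^d_+}|\nabla v|^2$ for all $v\in C_c^\infty(\Ri^d)$.

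\begin{lemma}\label{lFreeze}
If $\lim_{r\downarrow0}\varrho(r)=0$, then there are $\mu_0>0$ and $r_1\in(0,r_0]$ such that $A_r$ is $\mu_0$-coercive for all
$z\in\Gamma$ and $r\le r_1$.
\end{lemma}
\begin{proof}
Let $\mu_1>0$ be such that $\RRe\gota_0(v,v)\ge\mu_1\|\nabla v\|_2^2$ on $W_{r_0}$ in every chart.
Take any points $z_j$ and radii $\rho_j\to0$ such that the corresponding means converge, say to $A$.
By \eqref{eOsc} the rescaled coefficients $\widetilde C_j(\rho_j\,\cdot)$ tend to $A$ in $L_1(B_1^+)$.
Testing with $v(\cdot/\rho_j)$ shows that $A$ satisfies the coercivity inequality with constant $\mu_1$ for all $v\in C_c^\infty(B(0,1))$.
By scaling it does so for all $v\in C_c^\infty(\Ri^d)$. Hence the means satisfy it with constant $\mu_1/2$ for large $j$.
Since the means form a bounded set, the lemma follows.
\end{proof}

We need two classical facts about a $\mu_0$-coercive $A$, with constants depending only on $\mu_0$, $d$ and $m$.
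Fix a $C^\infty$-domain $D$ with $B_{1/2}^+\subset D\subset B_{3/4}^+$.
\begin{enumerate}
\item[(C1)] Let $H\in W^{1,2}(B_{1/2}^+)$ solve $\divv A\nabla H=0$, with the homogeneous Dirichlet or Neumann condition on the flat part of
the boundary. Then $\|H\|_{C^2(B_{1/4}^+)}\lesssim\|H\|_{2,3/8}$. In the Dirichlet case $\|H\|_{C^2(B_{1/4}^+)}\lesssim\|H\|_{1,1/2}$.
\item[(C2)] If $g\in L_\infty(D)$, then the solution $v\in W^{1,2}_0(D)$ of $-\divv A^*\nabla v=g$ satisfies
$\|\nabla v\|_\infty\lesssim\|g\|_\infty$.
\end{enumerate}
For (C1) one applies the Caccioppoli inequality to tangential difference quotients, recovers the normal derivatives from the equation
and uses the Sobolev embedding. The $L_1$-version then follows from Lemma~\ref{lCacc} for $A$.
Fact (C2) follows from the $W^{2,q}$-estimate for strongly elliptic systems \cite{ADN} with $q>d$.

Let $h$ be a gauge. We say that $\gota$ has {\bf property $(D_h)$} if
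\[
\|u\|_{W^{1,2}(\Omega(z,r))}^2\lesssim\frac{h(r)}{h(R)}\,\|u\|_{W^{1,2}(\Omega(z,R))}^2
\]
whenever $z\in\Gamma$, $0<r\le R\le1$, and $u\in W^{1,2}(\Omega)$ satisfies $\Tr u=0$ on $\Gamma(z,R)$ and
$\gota(u,v)=0$ for all $v\in C_c^\infty(\Omega(z,R))$.

\begin{prop}\label{pDir}
If $\lim_{r\downarrow0}\varrho(r)=0$, then there is an $a>0$ such that $\gota$ and $\gota^*$ have property $(D_h)$
for the gauge with $e=(a\varrho)\wedge\frac12$.
\end{prop}
\begin{proof}
Property $(D_h)$ becomes weaker when $a$ increases, so it suffices to consider $\gota$. We work in the chart at $z$.
Let $r_1$ be as in Lemma~\ref{lFreeze} and so small that $\varepsilon\le1$ on $(0,r_1]$. Let $R\le r_1$. Suppose that $u$ vanishes on the flat
part of $\partial B_R^+$ and that $\gota(u,v)=0$ for all $v\in W^{1,2}_0(B_R^+)$. For $r\le R$ put
\[
E(r)=\min_{p\in\Ci^m}r^{-1}\|u-\xi_d\,p\|_{1,r},
\]
and let $p(r)$ be a minimiser.

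\step{1} We compare $u$ with a solution of a constant coefficient system.
Fix $r\le R$ and abbreviate $E=E(r)$, $p=p(r)$, $\varepsilon=\varepsilon(r)$, $A=A_r$ and $U=u-\xi_d\,p$.
If $v\in W^{1,2}_0(B_r^+)$, then $\int A\nabla(\xi_d\,p)\cdot\overline{\nabla v}=0$. By \eqref{eOsc} and \eqref{ePoinc},
\[
|\gota(U,v)|=|\gota(\xi_d\,p,v)|\lesssim\varepsilon^{1/2}\,|p|\,r^{d/2}\,\|\nabla v\|_2 .
\]
So Lemma~\ref{lCacc} gives
\begin{equation}\label{eU}
\|\nabla U\|_{2,3r/4}+r^{-1}\|U\|_{2,3r/4}\lesssim E+\varepsilon^{1/2}|p| .
\end{equation}
Let $w\in W^{1,2}_0(rD)$ be such that
$\int A\nabla w\cdot\overline{\nabla v}=\int A\nabla u\cdot\overline{\nabla v}$ for all $v\in W^{1,2}_0(rD)$.
Let $v\in W^{1,2}_0(rD)$ be Lipschitz. Subtract $\gota(u,v)=0$ from the right-hand side and split $u=\xi_d\,p+U$.
Then \eqref{eOsc} and \eqref{eU} give
\begin{align*}
\Big|\int A\nabla w\cdot\overline{\nabla v}\Big|
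&\lesssim r^d\,\|\nabla v\|_\infty\big(\varepsilon|p|+\varepsilon^{1/2}\|\nabla U\|_{2,3r/4}
+\|u\|_{1,3r/4}+r\|\nabla u\|_{1,3r/4}\big)\\
&\lesssim r^d\,\|\nabla v\|_\infty\big(\varepsilon|p|+\varepsilon^{1/2}E\big).
\end{align*}
Choose $v$ with $-\divv A^*\nabla v=w/|w|$, where $0/0=0$. Then $\|\nabla v\|_\infty\lesssim r$ by (C2), and hence
\begin{equation}\label{ew}
r^{-d-1}\int_{rD}|w|\lesssim\varepsilon|p|+\varepsilon^{1/2}E .
\end{equation}
The function $H=U-w$ solves $\divv A\nabla H=0$ in $B^+_{r/2}$ and vanishes on the flat part of the boundary.
By (C1) and Taylor's formula, $|H(\xi)-\xi_d\,\partial_dH(0)|\lesssim r^{-1}|\xi|^2(E+\varepsilon|p|)$ on $B^+_{r/4}$.
Together with \eqref{ew} this gives a $c>0$ such that
\[
E(\delta r)\le c\,\delta\,E+c\,\delta^{-d-1}\big(\varepsilon|p|+\varepsilon^{1/2}E\big)
\]
for all $\delta\in(0,\frac14]$.

\step{2} We iterate. Fix $\delta$ with $c\,\delta\le\frac14$. Then decrease $r_1$ so that
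$c\,\delta^{-d-1}\varepsilon(r)^{1/2}\le\frac14$ on $(0,r_1]$. There are $a_1,a_2>0$ such that
\[
E(\delta r)\le\tfrac12E(r)+a_1\,\varepsilon(r)\,|p(r)|\quad\text{and}\quad|p(\delta r)-p(r)|\le a_2\,E(r).
\]
The second inequality follows from the triangle inequality on $B^+_{\delta r}$ and $E(\delta r)\le\delta^{-d-1}E(r)$.
Put $Y(r)=|p(r)|+2a_2E(r)$ and $a=4a_1a_2$. Then
\[
Y(\delta r)\le\big(1+\tfrac a2\,\varepsilon(r)\big)\,Y(r)\quad\text{and}\quad Y(r)\simeq r^{-1}\|u\|_{1,r}.
\]
The intervals $[\Lambda\delta^iR,2\Lambda\delta^iR]$ are disjoint and $\varrho$ is bounded. So
$\sum_{i=0}^{j-1}\varepsilon(\delta^iR)$ exceeds $\int_{\delta^jR}^R\varrho(s)\,\frac{ds}s$ by at most a constant. Therefore
\[
r^{-1}\|u\|_{1,r}\lesssim\exp\Big(\frac a2\int_r^R\varrho(s)\,\frac{ds}s\Big)\,R^{-1}\|u\|_{1,R}
\]
for all $r\le R$. Apply Lemma~\ref{lCacc} with $F=0$ on the left and the Poincar\'e inequality on the right.
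Since $a\varrho\le\frac12$ near $0$, we obtain
\[
\|u\|^2_{W^{1,2}(B^+_{3r/4})}\lesssim\frac{h(r)}{h(R)}\,\|\nabla u\|^2_{L_2(B_R^+)} .
\]
Finally $\Omega(z,r/\Lambda)\subset\Psi_z(B_r^+)\subset\Omega(z,\Lambda r)$. By \eqref{eGauge}, changing the radii by bounded factors only affects
the constant, and $(D_h)$ is trivial if $r\simeq R$. This proves $(D_h)$.
\end{proof}

For the Neumann problem a weaker estimate is enough. We say that $\gota$ has {\bf property $(N)$} if there is a $\nu\in(0,1)$
such that, in every chart,
\[
\|\nabla u\|_{2,r}\lesssim(R/r)^{1-\nu}\,\|\nabla u\|_{2,R}
\]
whenever $0<r\le R\le r_0$ and $u\in W^{1,2}(\Omega)$ satisfies $\gota_0(u,v)=0$ for all $v\in W_R$.

\begin{prop}\label{pNeu}
The forms $\gota$ and $\gota^*$ have property $(N)$ in each of the following cases.
\begin{enumerate}
\item[\rm(a)] There is a boundary modulus with $\lim_{r\downarrow0}\varrho(r)=0$.
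\item[\rm(b)] $d=2$.
\item[\rm(c)] $m=1$ and the $c_{kl}$ are real.
\end{enumerate}
\end{prop}
\begin{proof}
`(a)'. By iteration it suffices to find a $\delta\in(0,\frac18)$ such that
$\|\nabla u\|_{2,\delta R}\le\delta^{-1/2}\|\nabla u\|_{2,R}$ for all small $R$, uniformly in $z$ and $u$.
Suppose this fails for some $\delta$. After rescaling we obtain solutions $u_j$ on $B_1^+$ with mean zero,
$\|\nabla u_j\|_{2,1}=1$ and $\|\nabla u_j\|_{2,\delta}>\delta^{-1/2}$. Pass to a subsequence. By \eqref{eOsc} and Lemma~\ref{lFreeze} the rescaled
coefficients converge in $L_2(B_1^+)$ to a $\mu_0$-coercive $A$. Moreover, $u_j\to H$ weakly in $W^{1,2}(B_1^+)$ and strongly in $L_2(B_1^+)$.
Then $H$ solves the Neumann problem for $A$, so $|\nabla H|\lesssim1$ on $B^+_{1/4}$ by (C1).
Now \eqref{eCacc} for $\gota_0$, applied to $u_j-H(0)$, gives
\[
\delta^{-1/2}\le\limsup_{j\to\infty}\|\nabla u_j\|_{2,\delta}\lesssim\delta^{-1}\|H-H(0)\|_{2,2\delta}\lesssim1,
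\]
with constants independent of $\delta$. This is false if $\delta$ is small.

`(b)'. Apply \eqref{eCacc} for $\gota_0$ to $u$ minus its mean over $B_{2r}^+\setminus B_r^+$. With the Poincar\'e inequality this gives
$\int_{B_r^+}|\nabla u|^2\le c\int_{B_{2r}^+\setminus B_r^+}|\nabla u|^2$. Hence
$\int_{B_r^+}|\nabla u|^2\le\frac c{c+1}\int_{B_{2r}^+}|\nabla u|^2$. For $d=2$ iteration gives $(N)$.

`(c)'. In this case \eqref{eGarding} implies that $C$ is uniformly elliptic almost everywhere. The even reflection of $u$ solves a real uniformly elliptic equation in
$B(0,R)$. So $(N)$ follows from the De Giorgi--Nash H\"older estimate \cite[Chapter~8]{GT} and \eqref{eCacc}.
\end{proof}

\section{On-diagonal bounds}\label{S4}

\begin{prop}\label{pOn}
Suppose $\gota$ and $\gota^*$ have property $(N)$. Then \eqref{eOn} holds, and $S_\zeta$ has a continuous kernel for all
$\zeta\in\Sigma(\theta_0)$.
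\end{prop}
\begin{proof}
Let $t\le r_0$ and $f\in L_2(\Gamma)$ with $\|f\|_2=t^{(d-1)/2}$. For $k\ge0$ put $\varphi_k=(t\cn)^kS_tf$ and $u_k=\gamma\varphi_k$.
In this proof the constants may depend on $k$. Holomorphy of $S$ and \eqref{eCoer} give $\|\varphi_k\|_2^2\lesssim t^{d-1}$ and
$\|u_k\|_{W^{1,2}(\Omega)}^2\lesssim t^{d-2}$. Moreover,
\begin{equation}\label{eChain}
\gota(u_k,v)=t^{-1}(\varphi_{k+1},\Tr v)_{L_2(\Gamma)}\qquad\text{for all }v\in W^{1,2}(\Omega).
\end{equation}
Work in the chart at a point $z\in\Gamma$. For $r\le t$ put
\[
G_k(r)=t\,\|\nabla u_k\|_{2,r}\quad\text{and}\quad U_k(r)=\|u_k\|_{2,r}+r\,\|\nabla u_k\|_{2,r}.
\]
Then $G_k(t)\lesssim1$. The Poincar\'e inequality with a trace term gives $U_k(t)\lesssim1$. By the trace inequality, the mean of $|\varphi_k|^2$ over the
flat part of $\partial B_r^+$ is $\lesssim U_k(r)^2$. So \eqref{eChain} and \eqref{ePoinc} give
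\[
|\gota_0(u_k,v)|\lesssim\big(U_k(r)+t^{-1}U_{k+1}(r)\big)\,r^{d/2}\,\|\nabla v\|_2\qquad\text{for all }v\in W_r .
\]
Let $w\in W_r$ satisfy $\gota_0(w,v)=\gota_0(u_k,v)$ for all $v\in W_r$. Then $t\,\|\nabla w\|_{2,r}\lesssim U_k(r)+U_{k+1}(r)$, and property $(N)$ applies to $u_k-w$.
Hence there is a $c>0$ such that
\begin{equation}\label{eIter}
G_k(\delta r)\le c\,\delta^{\nu-1}G_k(r)+c\,\delta^{-d/2}\big(U_k(r)+U_{k+1}(r)\big)
\end{equation}
for all $\delta\in(0,1)$ and $r\le t$.

For $j\in\{0,\ldots,d\}$ put $\sigma_j=d+1-j-\frac\nu2$. Let $P(j)$ be the statement that $U_k(r)\lesssim(t/r)^{\sigma_j}$ for all $k\ge0$ and $r\le t$.
Then $P(0)$ holds, because $U_k(r)\le(t/r)^{d/2}U_k(t)$. Suppose $P(j)$ holds. Since $\sigma_j>1-\nu$, we can choose $\delta$ with
$c\,\delta^{\sigma_j+\nu-1}\le\frac12$. Iterating \eqref{eIter} gives $G_k(r)\lesssim(t/r)^{\sigma_j}$. By the Poincar\'e inequality,
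\[
\|u_k-\langle u_k\rangle_{B_r^+}\|_{2,r}+|\langle u_k\rangle_{B_{r/2}^+}-\langle u_k\rangle_{B_r^+}|
\lesssim r\,\|\nabla u_k\|_{2,r}\lesssim(t/r)^{\sigma_j-1}.
\]
Sum over dyadic radii between $r$ and $t$. Since $\sigma_j\ne1$, we obtain $U_k(r)\lesssim(t/r)^{(\sigma_j-1)^+}$.
For $j<d$ this is $P(j+1)$. For $j=d$ we conclude that $U_0(r)\lesssim1$ and $r\,\|\nabla u_0\|_{2,r}\lesssim(r/t)^{\nu/2}$.
Taking traces gives
\[
\langle|S_tf|^2\rangle_{\Gamma(z,r)}\lesssim1\quad\text{and}\quad\osc_{\Gamma(z,r)}S_tf\lesssim(r/t)^{\nu/2}
\]
for all $z\in\Gamma$ and $r\le t/\Lambda$. By Lebesgue's differentiation theorem $\|S_t\|_{2\to\infty}\lesssim t^{-(d-1)/2}$. By Campanato's
characterisation of H\"older spaces, $S_t$ is bounded from $L_2(\Gamma)$ into $C^{\nu/2}(\Gamma)$. The same argument applies to $S_t^*$.

Now write $S_\zeta=S_t\,S_{\zeta-2t}\,S_t$ with $t$ small. For $\zeta\in(0,1]$ and $t=r_0\zeta/2$ this gives \eqref{eOn}.
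The functionals $f\mapsto(S_tf)(z)$ and $f\mapsto(S_t^*f)(w)$ on $L_2(\Gamma)$ depend continuously in norm on $z$ and $w$. So the same
factorisation shows that $S_\zeta$ has a continuous kernel.
\end{proof}

\section{Off-diagonal bounds for the Dirichlet-to-Neumann form}\label{S5}

Let $h$ be a gauge. We say that $\gotb$ has {\bf property $(B_h)$} if
\begin{equation}\label{eB}
|\gotb(\varphi,\psi)|\lesssim\Phi_t(x,y)\,\|\varphi\|_{V_t}\,\|\psi\|_{V_t}
\end{equation}
for all $t\in(0,1]$, $x,y\in\Gamma$ and $\varphi,\psi\in H^{1/2}(\Gamma)$ with $\supp\varphi\subset B(y,3t)$ and $\supp\psi\subset B(x,3t)$.

\begin{prop}\label{pBlock}
\mbox{}
\begin{enumerate}
\item[\rm(a)] If $\gota$ and $\gota^*$ have property $(D_h)$, then $\gotb$ has property $(B_h)$.
\item[\rm(b)] If \eqref{eK} holds, then $\gotb$ has property $(B_h)$ with $h(r)=r^d$.
\end{enumerate}
\end{prop}
\begin{proof}
For $|x-y|\le12t$ the estimate \eqref{eB} follows from the continuity of $\gotb$. So assume that $R=|x-y|/2>6t$.

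`(a)'. Using cut-off functions, choose extensions $v$ of $\varphi$ and $\tilde v$ of $\psi$, supported in $B(y,4t)$ and $B(x,4t)$, with
$\|v\|_{W^{1,2}(\Omega)}\lesssim\|\varphi\|_{V_t}$ and $\|\tilde v\|_{W^{1,2}(\Omega)}\lesssim\|\psi\|_{V_t}$.
Put $u=\gamma\varphi$ and $I=\|u\|_{W^{1,2}(\Omega(x,R))}$. There is a $w\in W^{1,2}_0(\Omega)$ with
\[
\gota(\tau,w)=(\tau,u)_{W^{1,2}(\Omega(x,R))}\qquad\text{for all }\tau\in W^{1,2}_0(\Omega),
\]
and $\|w\|_{W^{1,2}(\Omega)}\lesssim I$. The balls $B(x,R)$ and $B(y,R)$ are disjoint. So property $(D_h)$ for $\gota^*$ applies to $w$ on $\Omega(y,R)$.
Choose $\tau=u-v$. Since $v=0$ on $\Omega(x,R)$ and $\gota(u,w)=0$, we get
\[
I^2=-\gota(v,w)\lesssim\|\varphi\|_{V_t}\,\|w\|_{W^{1,2}(\Omega(y,4t))}
\lesssim\|\varphi\|_{V_t}\,\Big(\frac{h(4t)}{h(R)}\Big)^{1/2}I .
\]
Next apply property $(D_h)$ for $\gota$ to $u$ on $\Omega(x,R)$. This gives
\[
|\gotb(\varphi,\psi)|=|\gota(u,\tilde v)|\lesssim\Big(\frac{h(4t)}{h(R)}\Big)^{1/2}I\,\|\psi\|_{V_t}
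\lesssim\frac{h(4t)}{h(R)}\,\|\varphi\|_{V_t}\,\|\psi\|_{V_t},
\]
and $h(4t)/h(R)\simeq\Phi_t(x,y)$.

`(b)'. By \eqref{eK}, the Cauchy--Schwarz inequality and \eqref{eVt},
\[
|\gotb(\varphi,\psi)|\lesssim R^{-d}\,t^{d-1}\,\|\varphi\|_2\,\|\psi\|_2\lesssim(t/R)^d\,\|\varphi\|_{V_t}\,\|\psi\|_{V_t}.\qedhere
\]
\end{proof}

\section{Off-diagonal bounds for the semigroup}\label{S6}

Fix a gauge $h$. We need Jaffard's theorem for operator-valued entries, with a bound which is uniform in $t$.
Let $V$ be a Hilbert space and $t\in(0,1]$. For an operator $T=(T_{xy})$ on $\ell_2(X_t,V)$ put
\[
|||T|||=\max_{x,y\in X_t}\frac{\|T_{xy}\|}{\Phi_t(x,y)} .
\]

\begin{lemma}\label{lJaffard}
For all $L\ge2$ there is an $L'>0$, independent of $t$ and $V$, such that the following holds. If $T$ is invertible and
$\|T\|$, $\|T^{-1}\|$ and $|||T|||$ are at most $L$, then $|||T^{-1}|||\le L'$.
\end{lemma}
\begin{proof}
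For any $T$ let $\Xi(T)$ be the largest row or column sum of the matrix $(\|T_{xy}\|)$. Lemma~\ref{lPhi}(a) gives
\[
|||TT'|||\le2^d\big(|||T|||\;\Xi(T')+\Xi(T)\;|||T'|||\big).
\]
By Lemma~\ref{lPhi}(b) and (c) we have $\Xi(T)\lesssim|||T|||$, and also $\Xi(T)\lesssim N^{d-1}\|T\|+N^{-1/2}|||T|||$ for all $N\ge1$.
Put $\vartheta=1/(2d-1)$. If $|||T|||\ge\|T\|>0$, choose $N=(|||T|||/\|T\|)^{2\vartheta}$. Otherwise use the first bound. In both cases
$\Xi(T)\lesssim|||T|||^{1-\vartheta}\|T\|^\vartheta$. Hence there is a $c\ge1$ with
\begin{equation}\label{eAlg}
|||TT'|||\le c\,|||T|||\;|||T'|||\quad\text{and}\quad|||T^2|||\le c\,|||T|||^{2-\vartheta}\,\|T\|^\vartheta .
\end{equation}

Now let $T$ be as in the lemma. Put $B=I-L^{-2}T^*T$ and $q=1-L^{-4}$. Then $\|B\|\le q$ and $|||B|||\le1+c$.
By \eqref{eAlg} the numbers $\beta_k=c^{1/(1-\vartheta)}\,q^{-2^k}\,|||B^{2^k}|||$ satisfy $\beta_{k+1}\le\beta_k^{2-\vartheta}$. So
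$|||B^{2^k}|||\le q^{2^k}\beta_0^{(2-\vartheta)^k}$. Since $q<1$ and $\vartheta>0$, the sum $\sum_k|||B^{2^k}|||$ is bounded in terms of $L$. Finally
\[
T^{-1}=L^{-2}(I-B)^{-1}T^*=L^{-2}\Big(\prod_{k=0}^\infty(I+B^{2^k})\Big)T^*,
\]
so $|||T^{-1}|||\le c\,L^{-1}\prod_k(1+c\,|||B^{2^k}|||)$.
\end{proof}

For a bounded operator $T$ on $L_2(\Gamma)$ and $t\in(0,1]$ put
\[
[T]_t=\sup_{x,y\in\Gamma}\frac{\|\one_{B(x,t)}\,T\,\one_{B(y,t)}\|_{2\to2}}{\Phi_t(x,y)} .
\]

\begin{lemma}\label{lScale}
If $0<s\le t\le1$, then $[T]_t\lesssim[T]_s$.
\end{lemma}
\begin{proof}
Decompose $T$ into blocks with respect to the sets $Q_{s,q}$. The Schur test and Lemma~\ref{lPhi}(c) give $\|T\|_{2\to2}\lesssim[T]_s$.
This suffices if $|x-y|\le8t$. Let $|x-y|>8t$. Each of the balls $B(x,t)$ and $B(y,t)$ meets $\lesssim(t/s)^{d-1}$ of the sets $Q_{s,q}$.
By Lemma~\ref{lPhi}(d) the corresponding blocks have norm $\lesssim(s/t)^{d-1/2}\,\Phi_t(x,y)\,[T]_s$. Apply the Schur test again.
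\end{proof}

\begin{prop}\label{pOff}
Suppose $\gotb$ has property $(B_h)$. Let $\theta\in(0,\theta_0)$. Then there is a $t_0\in(0,1]$ such that $[S_\zeta]_{|\zeta|}\lesssim1$ for all
$\zeta\in\Sigma(\theta)$ with $|\zeta|\le t_0$.
\end{prop}
\begin{proof}
Fix $\theta'\in(\theta,\theta_0)$. If $t_0$ is small enough, then $R_\lambda=(\lambda I+\cn)^{-1}$ exists and
$\|R_\lambda\|_{2\to2}\lesssim|\lambda|^{-1}$ whenever $|\lambda|\ge1/t_0$ and $|\arg\lambda|\le\frac\pi2+\theta'$.
Fix such a $\lambda$. Put $t=1/|\lambda|$ and $\gotb_\lambda=\gotb+\lambda\,(\cdot,\cdot)_{L_2(\Gamma)}$.
By \eqref{eVt} the form $\gotb_\lambda$ is uniformly bounded on $V_t$. By \eqref{eCoer} we may assume that $t_0$ is so small that
\begin{equation}\label{eCoerV}
\|\varphi\|_{V_t}^2\lesssim\RRe\gotb_{|\lambda|}(\varphi,\varphi).
\end{equation}

\step{1} For every $F$ in the antidual of $V_t$ there is exactly one $\varphi\in V_t$ with $\gotb_\lambda(\varphi,\cdot)=F$, and $\|\varphi\|_{V_t}\lesssim\|F\|$.

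Uniqueness holds since $\lambda I+\cn$ is injective. By the Lax--Milgram theorem there is a $\varphi_0$ with $\gotb_{|\lambda|}(\varphi_0,\cdot)=F$ and
$\|\varphi_0\|_{V_t}\lesssim\|F\|$. Then $\varphi=\varphi_0+(|\lambda|-\lambda)R_\lambda\varphi_0$ is a solution, and
$\|\varphi\|_2\lesssim\|\varphi_0\|_2\lesssim t^{1/2}\|F\|$. Now \eqref{eCoerV} gives
$\|\varphi\|_{V_t}^2\lesssim|F(\varphi)|+t^{-1}\|\varphi\|_2^2$, and the bound follows.

\step{2} We turn $\gotb_\lambda$ into a matrix. For $x\in X_t$ put
\[
\eta_x=(2-|\cdot-x|/t)^+\quad\text{and}\quad\chi_x=\eta_x\,\Big(1\vee\sum_{y\in X_t}\eta_y^2\Big)^{-1/2}.
\]
Then $0\le\chi_x\le1$, $|\nabla\chi_x|\lesssim1/t$ and $\supp\chi_x\subset B(x,3t)$. Moreover, $\sum_x\chi_x^2=1$ on $\Gamma$.
Let $\ch=\ell_2(X_t,V_t)$. Define $J\colon V_t\to\ch$ and $P\colon\ch\to V_t$ by
\[
J\varphi=(\chi_x\varphi)_{x\in X_t}\quad\text{and}\quad P\mathbf u=\sum_{x\in X_t}\chi_x\,\mathbf u_x .
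\]
The supports of the $\chi_x$ have bounded overlap. So $J$ and $P$ are uniformly bounded, by the definition of the norm of $V_t$. Also $PJ=I$.
Hence $\Pi=I-JP$ is a projection onto $\ker P$, and $\mathbf u\mapsto(P\mathbf u,\Pi\mathbf u)$ is an isomorphism from $\ch$ onto $V_t\times\ker P$,
with inverse $(\varphi,\mathbf e)\mapsto J\varphi+\mathbf e$. Define the operator $T$ on $\ch$ by
\[
(T\mathbf u,\mathbf v)_\ch=\gotb_\lambda(P\mathbf u,P\mathbf v)+(\Pi\mathbf u,\Pi\mathbf v)_\ch .
\]
Under the above isomorphism this form is the direct sum of $\gotb_\lambda$ and the inner product of $\ker P$.
So by Step~1 the operator $T$ is invertible, with $\|T\|+\|T^{-1}\|\lesssim1$. Its entries are given by
\[
(T_{xy}\varphi,\psi)_{V_t}=\gotb(\chi_y\varphi,\chi_x\psi)+\lambda\,(\chi_y\varphi,\chi_x\psi)_{L_2(\Gamma)}+((\Pi^*\Pi)_{xy}\varphi,\psi)_{V_t}.
\]
The last two terms are uniformly bounded forms on $V_t$, and they vanish if $|x-y|\ge12t$. Thus $(B_h)$ gives $|||T|||\lesssim1$.
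By Lemma~\ref{lJaffard} we have $|||T^{-1}|||\lesssim1$.

\step{3} Let $f\in L_2(\Gamma)$ and $\mathbf u=JR_\lambda f$. Then $\Pi\mathbf u=0$, so
\[
(T\mathbf u,\mathbf v)_\ch=(f,P\mathbf v)_{L_2(\Gamma)}=\sum_{y\in X_t}(\chi_yf,\mathbf v_y)_{L_2(\Gamma)}
\]
for all $\mathbf v\in\ch$. Hence $\|(T\mathbf u)_y\|_{V_t}\lesssim t^{1/2}\|\chi_yf\|_2$ by \eqref{eVt}. Step~2 now gives
\[
\|\chi_xR_\lambda f\|_2\lesssim t^{1/2}\,\|\mathbf u_x\|_{V_t}\lesssim t\sum_{y\in X_t}\Phi_t(x,y)\,\|\chi_yf\|_2 .
\]
A ball of radius $t$ meets a bounded number of the supports of the $\chi_x$. Therefore $[R_\lambda]_{1/|\lambda|}\lesssim|\lambda|^{-1}$.

\step{4} Let $\zeta\in\Sigma(\theta)$ with $|\zeta|\le t_0$. Then $S_\zeta=\frac1{2\pi i}\int e^{\lambda\zeta}R_\lambda\,d\lambda$, where the
integral is over the boundary of $\{\lambda:|\lambda|>1/|\zeta|,\ |\arg\lambda|<\frac\pi2+\theta'\}$. On this contour
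$[R_\lambda]_{|\zeta|}\lesssim|\lambda|^{-1}$, by Step~3 and Lemma~\ref{lScale}. Hence
$[S_\zeta]_{|\zeta|}\lesssim\int|e^{\lambda\zeta}|\,|\lambda|^{-1}\,|d\lambda|\lesssim1$.
\end{proof}

\section{Poisson bounds}\label{S7}

The next proposition turns the $L_2$-bounds into pointwise bounds with the same decay.

\begin{prop}\label{pPoint}
Let $h$ be a gauge. Suppose that $\gotb$ has property $(B_h)$ and that \eqref{eOn} holds. Let $\theta\in(0,\theta_0)$.
Then there is an $\omega>0$ such that for all $\zeta\in\Sigma(\theta)$ the operator $S_\zeta$ has a kernel with
\[
|K_\zeta(z,w)|\lesssim|\zeta|^{-(d-1)}\,e^{\omega|\zeta|}\,\Phi_{|\zeta|}(z,w)
\]
almost everywhere.
\end{prop}
\begin{proof}
Fix $\theta'\in(\theta,\theta_0)$ and let $t_0$ be as in Proposition~\ref{pOff} for the angle $\theta'$. For $0<r\le t\le t_0$ let
$\alpha(r,t)$ be the least number such that
\[
\|\one_{B(x,r)}\,S_t\,\one_{B(y,t)}\|_{2\to2}\le\alpha(r,t)\,(r/t)^{(d-1)/2}\,\Phi_t(x,y)
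\]
for all $x,y\in\Gamma$. Proposition~\ref{pOff} gives
\begin{equation}\label{eApriori}
\alpha(r,t)\lesssim(t/r)^{(d-1)/2}.
\end{equation}

\step{1} There is a $c>0$ such that
\begin{equation}\label{eRec}
\alpha(r,t)\le c\,\delta^{-(d-1)}+c\,\delta^{1/2}\,\alpha(r,\delta t)
\end{equation}
whenever $\delta\in(0,\frac12]$ and $r\le\delta t$.

Put $s=\delta t$. Let $x,y\in\Gamma$, and let $f$ vanish outside $B(y,t)$ with $\|f\|_2=1$. Put $g=S_{t-s}f$, so that $S_tf=S_sg$.
Proposition~\ref{pOff} and Lemma~\ref{lScale} give
\begin{equation}\label{eg}
\|g\|_{L_2(\Gamma(p,2t))}\lesssim\Phi_t(p,y)\qquad\text{for all }p\in\Gamma .
\end{equation}
Split $g=g_0+g_1$ with $g_0=\one_{B(x,t)}\,g$. By \eqref{eOn} and \eqref{eg},
\[
\|S_sg_0\|_{L_2(\Gamma(x,r))}\lesssim r^{(d-1)/2}\,s^{-(d-1)}\,\|g_0\|_1\lesssim\delta^{-(d-1)}\,(r/t)^{(d-1)/2}\,\Phi_t(x,y).
\]
The function $g_1$ vanishes on $Q_{s,q}$ unless $|q-x|\ge t/2$. For the remaining $q\in X_s$, the definition of $\alpha(r,s)$ and Lemma~\ref{lPhi}(d) give
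\[
\|S_s(\one_{Q_{s,q}}g_1)\|_{L_2(\Gamma(x,r))}\lesssim\alpha(r,s)\,(r/s)^{(d-1)/2}\,\delta^{d-1/2}\,\Phi_t(x,q)\,\|g\|_{L_2(Q_{s,q})}.
\]
Group the points $q$ according to the set $Q_{t,p}$ in which they lie. Each group has $\lesssim\delta^{-(d-1)}$ elements, and in it
$\Phi_t(x,q)\simeq\Phi_t(x,p)$. By the Cauchy--Schwarz inequality and \eqref{eg}, the sum of $\|g\|_{L_2(Q_{s,q})}$ over the group is
$\lesssim\delta^{-(d-1)/2}\,\Phi_t(p,y)$. Sum over $p\in X_t$ and use Lemma~\ref{lPhi}(c). The result is
\begin{align*}
\|S_sg_1\|_{L_2(\Gamma(x,r))}
&\lesssim\alpha(r,s)\,(r/s)^{(d-1)/2}\,\delta^{d-1/2}\,\delta^{-(d-1)/2}\,\Phi_t(x,y)\\
&=\delta^{1/2}\,\alpha(r,s)\,(r/t)^{(d-1)/2}\,\Phi_t(x,y).
\end{align*}
This proves \eqref{eRec}.

\step{2} Fix $\delta$ with $c\,\delta^{1/2}\le\frac12$. Iterate \eqref{eRec} until the second argument of $\alpha$ lies in $[r,r/\delta)$, and then use \eqref{eApriori}.
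It follows that $\alpha(r,t)\lesssim1$ for all $0<r\le t\le t_0$. Letting $r\downarrow0$, Lebesgue's differentiation theorem gives
\begin{equation}\label{e2inf}
\|\one_{B(x,t)}\,S_t\,\one_{B(y,t)}\|_{2\to\infty}\lesssim t^{-(d-1)/2}\,\Phi_t(x,y).
\end{equation}
The hypotheses also hold for the adjoint semigroup. So, after decreasing $t_0$ if necessary, \eqref{e2inf} holds for the norm $\|\cdot\|_{1\to2}$ too.

\step{3} There is a $\kappa\in(0,\frac14)$ such that for all $\zeta\in\Sigma(\theta)$ the numbers $t=\kappa|\zeta|$ and $\zeta'=\zeta-2t$ satisfy
$\zeta'\in\Sigma(\theta')$ and $t\le|\zeta'|\le|\zeta|$. Let $|\zeta|\le t_0$. Since $|\zeta'|\simeq t$, Proposition~\ref{pOff} gives $[S_{\zeta'}]_t\lesssim1$.
Insert the partition $(Q_{t,p})$ twice in $S_\zeta=S_t\,S_{\zeta'}\,S_t$. By Step~2 and Lemma~\ref{lPhi}(c),
\begin{align*}
\|\one_{B(x,t)}\,S_\zeta\,\one_{B(y,t)}\|_{1\to\infty}
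&\lesssim t^{-(d-1)}\sum_{p,q\in X_t}\Phi_t(x,p)\,\Phi_t(p,q)\,\Phi_t(q,y)\\
&\lesssim|\zeta|^{-(d-1)}\,\Phi_{|\zeta|}(x,y).
\end{align*}
The Dunford--Pettis theorem gives the kernel and its bound.

If $|\zeta|>t_0$, use the same factorisation with $t=\kappa t_0$. It gives $\|S_\zeta\|_{1\to\infty}\lesssim e^{\omega|\zeta|}$ for some $\omega>0$.
Now $\Phi_{|\zeta|}\gtrsim1$ on $\Gamma\times\Gamma$, and the factor $|\zeta|^{d-1}$ is absorbed by increasing $\omega$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tVMO}}]
Let $h$ be the gauge of Proposition~\ref{pDir}. Then $\gotb$ has property $(B_h)$ by Proposition~\ref{pBlock}(a).
Propositions~\ref{pNeu}(a) and~\ref{pOn} give \eqref{eOn} and the continuity of the kernels.
Since $e\le a\varrho$, Proposition~\ref{pPoint} gives the bound in Statement~(a). As $\varrho$ is bounded and tends to $0$, the exponential factor is at most
$c_\varepsilon(1+|z-w|/|\zeta|)^\varepsilon$ for each $\varepsilon>0$.

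Choose $\varepsilon=\frac12$. Then the integrals of $|K_\zeta|$ with respect to either variable are $\lesssim e^{\omega|\zeta|}$. Hence
$\|S_\zeta\|_{p\to p}\lesssim e^{\omega|\zeta|}$ for all $p\in[1,\infty]$ and $\zeta\in\Sigma(\theta)$.
Let $p<\infty$ and $f\in L_\infty(\Gamma)$. The map $\zeta\mapsto S_\zeta f$ is holomorphic in $L_2(\Gamma)$ and locally bounded in $L_\infty(\Gamma)$, so it is
holomorphic in $L_p(\Gamma)$. In the same way it tends to $f$ in $L_p(\Gamma)$ as $\zeta\to0$ in $\Sigma(\theta)$. Statement~(b) follows by density.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tDini}}]
The mean oscillations at radius $r$ are $\lesssim\varrho(s)$ for all $s\in[r,2r]$. So a multiple of
$r\mapsto\int_r^{2r}\varrho(s)\,\frac{ds}s$ is again a boundary modulus. It tends to $0$ and satisfies the Dini condition.
For this modulus the exponential factor in Theorem~\ref{tVMO}(a) is bounded.
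\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tChar}}]
The implication (iii)$\Rightarrow$(ii) follows from Propositions~\ref{pBlock}(b) and~\ref{pPoint}, and (ii)$\Rightarrow$(i) is trivial.
Suppose (i). Then \eqref{eOn} is immediate. For all $\varphi,\psi$ in the form domain one has
$\gotb(\varphi,\psi)=\lim_{t\downarrow0}t^{-1}(\varphi-S_t\varphi,\psi)_{L_2(\Gamma)}$, see \cite[Lemma~1.56]{Ouh}.
If the supports are disjoint, then $(\varphi,\psi)_{L_2(\Gamma)}=0$. Since $t^{-1}|K_t(z,w)|\lesssim|z-w|^{-d}$, we obtain \eqref{eK}.
The last assertion of the theorem follows from Propositions~\ref{pNeu} and~\ref{pOn}.
\end{proof}

\begin{remark}
Poisson bounds also hold for the Laplacian on every bounded convex domain. Indeed, let $u$ be as in the definition of $(D_h)$.
The extension of $|u|$ by zero is subharmonic in $B(z,R)$ and vanishes on one side of a supporting hyperplane at $z$. Comparison with a harmonic
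function on a half-ball gives $|u(x)|\lesssim|x-z|\,\langle|\nabla u|^2\rangle_{\Omega(z,R)}^{1/2}$ on $\Omega(z,R/4)$.
By the Caccioppoli inequality $(D_h)$ holds with $h(r)=r^d$. Now apply Propositions~\ref{pNeu}(c), \ref{pOn}, \ref{pBlock}(a) and~\ref{pPoint}.
\end{remark}

\section{Sharpness of the Dini condition}\label{S8}

Let $\varrho$ be as in Theorem~\ref{tSharp}. It is subadditive and locally Lipschitz on $(0,\infty)$, and $\varrho(s)/s$ is non-increasing.
In particular $\varrho(s)\gtrsim s$ on $(0,1]$. For $0<|x|\le|y|$ it follows that
\begin{equation}\label{eMod}
\varrho(|y|)-\varrho(|x|)+\varrho(|x|)\,\Big|\frac x{|x|}-\frac y{|y|}\Big|\lesssim\varrho(|x-y|).
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{tSharp}(a)}]
Let $\Omega$ be a $C^\infty$-domain with $B_{1/2}^+\subset\Omega\subset B_1^+$. Write $r=|x|$ and let $P_x$ be the orthogonal projection onto $\Ri x$. Put
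\[
\beta=1-\frac{\varrho(r)}{d-1},\qquad C(x)=\frac1{1-\varrho(r)}\,P_x+\beta\,(I-P_x),\qquad
\ell(r)=\exp\Big(\int_r^1\varrho(s)\,\frac{ds}s\Big).
\]
The eigenvalues of $C$ lie in $[\frac12,2]$, and $C$ has the required modulus of continuity by \eqref{eMod}. Let $u(x)=x_d\,\ell(r)$. Then
\[
\nabla u=\ell\,\big((1-\varrho)\,P_xe_d+(I-P_x)e_d\big)\quad\text{and}\quad
C\nabla u=\ell\,P_xe_d+\ell\,\beta\,(I-P_x)e_d .
\]
We have $\divv(P_xe_d)=(d-1)\,x_d/r^2$, and the field $(I-P_x)e_d$ is tangent to the spheres about $0$. Hence
\[
\divv C\nabla u=\frac{\ell\,x_d}{r^2}\,\big(d-1-\varrho-(d-1)\beta\big)=0 .
\]
Also $\ell(r)=O(r^{-\varepsilon})$ for all $\varepsilon>0$. So $u\in W^{1,2}(\Omega)$, and the divergence theorem shows that
$\varphi=\Tr u\in D(\cn)$ with $\cn\varphi=n\cdot C\nabla u$. On $\Gamma(0,\frac12)$ we have $\varphi=0$ and $-\cn\varphi=\beta\,\ell\ge\ell/2$.
On the rest of $\Gamma$ the function $\cn\varphi$ is bounded. Since $\ell$ is decreasing, there is a $c>0$ with
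\[
-\cn\varphi\ge\tfrac12\,\ell(R)\,\one_{\Gamma(0,R)}-c\qquad\text{for all }R\in(0,\tfrac12].
\]

The semigroup $S$ is positive, see \cite[Theorem~2.2]{EO2}, and $S_t\one=\one$. By Theorem~\ref{tVMO}(a) with $\varepsilon=\frac12$ there is an $N\ge2$
such that $S_s\one_{\Gamma\setminus B(0,Nt)}\le\frac12$ on $\Gamma(0,t)$ whenever $0<s\le t\le1$. Then $S_s\one_{\Gamma(0,Nt)}\ge\frac12$ on $\Gamma(0,t)$.
If $Nt\le\frac12$, it follows that
\[
S_t\varphi=\varphi-\int_0^tS_s\,\cn\varphi\,ds\ge t\,\big(\tfrac14\,\ell(Nt)-c\big)
\]
almost everywhere on $\Gamma(0,t)$. By continuity this holds at $0$. Moreover, $\ell(Nt)\ge N^{-1/2}\ell(t)$ and $\ell(t)\to\infty$ as $t\downarrow0$.
Since $(S_t\varphi)(0)\le\|\varphi\|_1\,\sup_{|w|\ge1/2}K_t(0,w)$, the lower bound follows.
Poisson bounds would make this supremum $O(t)$, so they fail.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tSharp}(b)}]
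Put $\phi(r)=\int_0^r\varrho$. This function is convex, and $\phi(r)\ge r\varrho(r)/2$. Let $\Omega$ be a bounded connected open set which coincides in
$B(0,1)$ with $\{x:x_d>-\phi(|x'|)\}$ and whose boundary is of class $C^{1,1}$ away from $0$. By \eqref{eMod} the normal has the required modulus of continuity.
Near $0$ the complement of $\Omega$ is convex, so $\Omega$ satisfies a uniform interior ball condition.

Let $\varphi\ge0$ be a smooth function which vanishes on $B(0,1)$ but not identically on $\Gamma$. Let $u$ be the harmonic extension of $\varphi|_\Gamma$.
Then $u>0$ in $\Omega$, and $u$ is of class $C^1$ up to $\Gamma\setminus\{0\}$. Hopf's barrier gives $u(x)\gtrsim d(x,\Gamma)$. Hence
$u(x',0)\gtrsim|x'|\,\varrho(|x'|)$ for $|x'|\le\frac12$. The half-ball $B_1^+$ is contained in $\Omega$. Its Poisson kernel at the points $re_d$ and $(x',0)$ is
$\gtrsim r\,|x'|^{-d}$ if $r\le|x'|\le\frac12$. Therefore
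\[
\frac{u(re_d)}r\gtrsim\int_r^{1/2}\varrho(s)\,\frac{ds}s\to\infty\qquad\text{as }r\downarrow0 .
\]
Let $z\in\Gamma$ with $r=|z|>0$ small. By Harnack's inequality, the value of $u$ at the centre of the interior ball of radius $r$ which touches $\Gamma$ at $z$ is
$\gtrsim u(re_d)$. Hopf's barrier in this ball gives $-\partial_nu(z)\gtrsim u(re_d)/r$. So $\partial_nu$ is unbounded near $0$.

On the other hand, $\gotb(\varphi|_\Gamma,\psi)=\int_\Gamma\partial_nu\,\overline\psi$ for all Lipschitz functions $\psi$ supported in $\Gamma(0,\frac12)\setminus\{0\}$.
If \eqref{eK} were true, then this would be $\lesssim\|\psi\|_1$, and $\partial_nu$ would be bounded near $0$. So \eqref{eK} is false, and Poisson bounds fail by
Theorem~\ref{tChar}.
\end{proof}

\end{document}
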